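\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title{\bf Backward uniqueness for the infinity heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract} For $h\geq 1$ we consider solutions of arbitrary sign of $u_t=|Du|^{h-3}\langle D^2u\,Du,Du\rangle$ in any open subset of $\R^n$, with zero lateral data. We prove that a solution which vanishes at one time vanishes identically. If $h=1$ the sup-norm is logarithmically convex in time up to the optimal factor $4/\pi$, and if $h>1$ the function $t^{1/(h-1)}\norm{u(t)}_\infty$ is nondecreasing. The proofs use a comparison with one-dimensional waves, which also yields a monotone frequency. We show moreover that backward uniqueness fails for some nonconstant boundary data.}

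\section{Introduction}

A nonzero solution of the heat equation with zero Dirichlet data never becomes identically zero. If the solution is positive this is seen by comparison. If it changes sign, one has to rule out that diffusion cancels the two phases against each other in finite time. The classical tool is the inequality
\begin{equation}\label{L2}
\norm{u(t)}_{L^2}\leq \norm{u(0)}_{L^2}^{1-t/T}\,\norm{u(T)}_{L^2}^{t/T},
\end{equation}
which expresses that the frequency $\norm{Du}_{L^2}/\norm{u}_{L^2}$ is nonincreasing (see Agmon--Nirenberg \cite{AN}). For operators of $p$-Laplace type, questions of unique continuation are much less well understood. We refer to \cite{GM} for the stationary problem.

Here we study backward uniqueness for
\begin{equation}\label{E}
u_t=|Du|^{h-3}\langle D^2u\,Du,Du\rangle\quad\mbox{in }\Omega\times(0,T),\qquad u=0\quad\mbox{on }\partial\Omega\times[0,T],
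\end{equation}
where $h\geq1$ and $\Omega$ is any nonempty open subset of $\R^n$, possibly $\R^n$ itself. By a {\it solution} we mean a bounded, uniformly continuous function on $\R^n\times[0,T]$ which vanishes for $x\notin\Omega$ and satisfies the equation in the viscosity sense. We write $\norm{u(t)}=\sup_x|u(x,t)|$.

The normalized case $h=1$ was studied by Juutinen and Kawohl \cite{JK}, and Juutinen \cite{Ju} bounded the solutions from above by means of the principal eigenvalue. For $h=3$, well-posedness is due to Akagi and Suzuki \cite{AS}, the decay rate $t^{-1/2}$ in bounded domains to Akagi, Juutinen and Kajikiya \cite{AJK}, and the convergence of nonnegative solutions to a separable one to Lauren\c cot and Stinner \cite{LS}. Other values of $h$ are treated by Portilheiro and V\'azquez \cite{PV}. As far as we know, when $n\geq2$ the available lower bounds rely on positivity, and extinction in finite time had not been excluded for general sign-changing solutions. The argument leading to (\ref{L2}) does not apply, because the operator is not in divergence form and diffuses in one direction only.

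To state the results, set
\begin{equation}\label{Theta}
\Theta(\tau)=\frac4\pi\sum_{j=0}^\infty\frac{(-1)^j}{2j+1}\,e^{-(2j+1)^2\tau},\qquad
\gamma=\frac{h-1}{h+1},\qquad \omega=\int_0^1(1-v^2)^{-\frac1{h+1}}dv .
\end{equation}
Let $S:[-\omega,\omega]\to[-1,1]$ be the inverse of $\sigma\mapsto\int_0^\sigma(1-v^2)^{-1/(h+1)}dv$, so that $S=\sin$ when $h=1$. If $u(\cdot,t)\not\equiv0$, we call {\it frequency} the Lipschitz constant
\begin{equation}\label{freq}
\kappa(t)=\mathrm{Lip}\left(S^{-1}\Big(\frac{u(\cdot,t)}{\norm{u(t)}}\Big)\right)\in[0,\infty].
\end{equation}
Our results are the following.\medskip

\noindent{\bf I} {\it Let $h=1$. Every solution of (\ref{E}) satisfies
\begin{equation}\label{logconv}
\norm{u(t)}\leq\frac4\pi\,\norm{u(0)}^{1-t/T}\,\norm{u(T)}^{t/T}\qquad\mbox{for }0<t\leq T,
\end{equation}
and $4/\pi$ is the best constant. In particular $u(\cdot,T)\equiv0$ implies $u\equiv0$.}\medskip

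\noindent{\bf II} {\it Let $h>1$. For every solution of (\ref{E}) the function $t^{1/(h-1)}\norm{u(t)}$ is nondecreasing. In particular $u(\cdot,T)\equiv0$ implies $u\equiv0$.}\medskip

\noindent{\bf III} {\it Let $h\geq1$. The frequency of a nonzero global solution is finite and nonincreasing for $t>0$, and its limit determines the decay rate of $\norm{u(t)}$.}\medskip

The three statements come from one principle. We compare $u$ with a one-dimensional wave $U(r,t)$ whose amplitude is adjusted so as to touch $\norm{u(t)}$ from above. A two-point argument shows that $u$ is nowhere steeper than the wave at the same height. At the time of contact, $u$ or $-u$ therefore lies above the radial version of the wave. For the operator in (\ref{E}) this radial function is still a subsolution, so the contact cannot be lost.

Gradient bounds obtained by doubling the variables go back to Kruzhkov \cite{Kr}. Their height-dependent form, with a one-dimensional solution as a barrier, is due to Andrews and Clutterbuck \cite{AC} (see also \cite{AX}), and Lemma \ref{l1} is an adaptation of it. Deducing a sharp interpolation inequality from such a bound follows the pattern of Kolmogorov's comparison theorem \cite{Ko}. When $h=1$, the quantity (\ref{freq}) is familiar from gradient estimates for eigenfunctions \cite{ZY}. The additional ingredient here is the persistence of contact, Lemma \ref{l2}. We claim no novelty when $n=1$.

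Since the equation is nonlinear, {\bf I} and {\bf II} compare a solution with the zero solution only. For two arbitrary solutions with the same boundary values, backward uniqueness is false in general:\medskip

\noindent{\bf IV} {\it Let $h\geq1$, $n\geq2$ and let $\Omega$ be bounded, with $\overline\Omega\subset\{x_1>0\}$. Every solution of the equation with lateral data $\vartheta(x)=\arctan(x_2/x_1)$ coincides with $\vartheta$ after a finite time.}

\section{Non-extinction for the normalized problem}

Until Theorem \ref{t1} the exponent $h\geq1$ is arbitrary. Put $F(q,X)=|q|^{h-3}\langle Xq,q\rangle$ for $q\neq0$. Viscosity sub- and supersolutions are defined through the semicontinuous envelopes $F^*$ and $F_*$. Thus $F^*(0,X)$ and $F_*(0,X)$ are the largest and the smallest eigenvalue of $X$ if $h=1$, and both are zero if $h>1$. If $u$ is a solution, so is $-u$. The function $\norm{u(t)}$ is continuous, and it is nonincreasing (see the Appendix). We shall use the following case of the comparison principle of Chen, Giga and Goto \cite[Th.~4.1]{CGG}.

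\begin{theorem}\label{comp}
Let $G$ be a bounded open set and let $v,w\in C(\overline G\times[t_1,t_2])$ be a viscosity subsolution and a viscosity supersolution of $u_t=F(Du,D^2u)$ in $G\times(t_1,t_2)$. If $v\leq w$ on the parabolic boundary, then $v\leq w$ in $\overline G\times[t_1,t_2]$.
\end{theorem}

\begin{definition}
Let $I$ be an open interval and $\ell>0$. A {\it wave} on $I$ is a continuous function $U(r,t)$ on $[-\ell,\ell]\times I$, odd in $r$, such that\smallskip

\noindent(i) in $(-\ell,\ell)\times I$ the function $U$ is smooth, $U_r>0$ and $U_t=U_r^{h-1}U_{rr}$;\smallskip

\noindent(ii) $U(\ell-|x|,t)$ is a viscosity subsolution in $B_{2\ell}\times I$.\smallskip

\noindent Its {\it amplitude} is $m(t)=U(\ell,t)$.
\end{definition}

If $U$ is a wave and $A>0$, the scaling of the equation shows that
$$U_A(r,t)=A\,U(A^{-\gamma}r,t),\qquad |r|\leq A^\gamma\ell,$$
is a wave with amplitude $Am(t)$. Let $Z(\cdot,t)$ be the inverse of $U(\cdot,t)$; it is jointly continuous. When $\norm{u(t)}\leq Am(t)$ we define the {\it phase} and the {\it defect} of $u$ by
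$$z_A(x,t)=A^\gamma Z\big(u(x,t)/A,\,t\big),\qquad
E_A(t)=\sup_{x,y\in\R^n}\big(z_A(x,t)-z_A(y,t)-|x-y|\big)\geq0 .$$
Hence $u=U_A(z_A,t)$, the phase vanishes outside $\Omega$, and $E_A(t)=0$ means that $z_A(\cdot,t)$ is $1$-Lipschitz. We drop the index when $A=1$. All our lower bounds derive from the next statement.

\begin{proposition}\label{key}
Let $u$ be a solution of (\ref{E}), let $U$ be a wave on $I$, and let $J\subset I$ be either $(t_0,T]$ or $[t_0,T]$, with $0\leq t_0<T$. Assume that $\rho(t)=\norm{u(t)}/m(t)$ attains a positive maximum $A_*$ on $J$, and that
\begin{equation}\label{init}
\lim_{t\downarrow t_0}E_A(t)=0\qquad\mbox{for every }A>A_* .
\end{equation}
Then $\rho(T)=A_*$ and $E_{A_*}(T)=0$.
\end{proposition}

Two lemmas are needed for the proof.

\begin{lemma}\label{l1}
Let $[t_1,t_2]\subset I\cap[0,T]$ and assume that $\norm{u(t)}<m(t)$ on $[t_1,t_2]$. Then $E$ is continuous on $[t_1,t_2]$ and $E(t_2)\leq E(t_1)$.
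\end{lemma}

\begin{proof}
By continuity there is $\ell'<\ell$ such that $|z|\leq\ell'$ on $\R^n\times[t_1,t_2]$, and $z$ is uniformly continuous on this set. So $E$ is continuous. If $E(t_2)>E(t_1)$, there exist $\bar x,\bar y$, a time $\bar t<t_2$ and $\mu>0$ with
$$z(\bar x,\bar t)-z(\bar y,\bar t)-|\bar x-\bar y|=E(t_1)+4\mu .$$
Fix $\eps>0$ such that $2\eps\leq\mu(t_2-\bar t)$. Fix $\eta>0$ such that $|z(x,t)-z(x,s)|\leq\mu$ for all $x$ whenever $(t-s)^2\leq4\ell\eta$. With $g(x)=\sqrt{1+|x|^2}$, consider on $\R^{2n}\times[t_1,t_2)^2$ the function
$$\Psi=z(x,t)-z(y,s)-|x-y|-\frac{(t-s)^2}{2\eta}-\frac\eps{t_2-t}-\frac\eps{t_2-s}-\delta g(x)-\delta g(y).$$
For small $\delta>0$ it has a maximum, not smaller than $E(t_1)+2\mu$, at some point $(x,y,t,s)$. There $(t-s)^2\leq4\ell\eta$, whence
$$z(x,\tau)-z(y,\tau)-|x-y|\geq E(t_1)+\mu\qquad\mbox{for }\tau=t\mbox{ and for }\tau=s .$$
It follows that $t,s>t_1$. By uniform continuity, it also follows that $|x-y|\geq d$ for some $d>0$ independent of $\delta$. Set
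$$a=\frac{t-s}\eta+\frac\eps{(t_2-t)^2},\qquad b=\frac{t-s}\eta-\frac\eps{(t_2-s)^2}.$$
We claim that $a\leq C\delta$ and $b\geq-C\delta$, with $C$ independent of $\delta$. Since $a-b\geq2\eps(t_2-t_1)^{-2}$, this gives a contradiction as $\delta\to0$.

If $x\notin\Omega$, then $z(x,\cdot)\equiv0$, and differentiating $\Psi$ in $t$ gives $a=0$. If $x\in\Omega$, then $z$ is touched from above at $(x,t)$ by
$$\psi(x',t')=|x'-y|+\delta g(x')+\frac{(t'-s)^2}{2\eta}+\frac\eps{t_2-t'}+\mbox{const},$$
and therefore $u$ is touched from above by $U(\psi(x',t'),t')$, which is smooth near $(x,t)$. Let $e=(x-y)/|x-y|$. At $(x,t)$ we have $\psi_t=a$ and
$$q:=D\psi=e+O(\delta),\qquad D^2\psi=\frac{\mathrm{Id}-e\otimes e}{|x-y|}+O(\delta),\qquad\langle D^2\psi\,q,q\rangle=O(\delta).$$
The gradient $U_r\,q$ of the test function is not zero, and the subsolution inequality reads
$$U_t+U_r\,a\leq U_r^{h-1}\Big(U_{rr}|q|^{h+1}+U_r|q|^{h-3}\langle D^2\psi\,q,q\rangle\Big)=U_r^{h-1}U_{rr}+O(\delta).$$
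The derivatives of $U$ are evaluated in the compact set $[-\ell',\ell']\times[t_1,t_2]$, where they are bounded and $U_r$ is bounded away from zero. By (i) we obtain $a\leq C\delta$.

Likewise $b=0$ if $y\notin\Omega$. If $y\in\Omega$, then $z$ is touched from below at $(y,s)$ by
$$-|x-y'|-\delta g(y')-\frac{(t-s')^2}{2\eta}-\frac\eps{t_2-s'}+\mbox{const},$$
whose time derivative at that point is $b$. The same computation with the supersolution inequality gives $b\geq-C\delta$.
\end{proof}

\begin{lemma}\label{l2}
Let $[t_1,t_2]\subset I\cap[0,T]$. Assume that $\norm{u(t)}\leq m(t)$ on $[t_1,t_2]$, with equality at $t_1$, and that $E(t_1)=0$. Then $\norm{u(t_2)}=m(t_2)$.
\end{lemma}

\begin{proof}
Changing $u$ into $-u$ if necessary, we have $\sup_xz(x,t_1)=\ell$. Given $\eps>0$, choose $\delta\in(0,\ell)$ such that
\begin{equation}\label{uc}
U(r,t)\leq U(r',t)+\eps\qquad\mbox{if }\ r,r'\in[-\ell,\ell],\quad r\leq r'+\delta,\quad t\in[t_1,t_2].
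\end{equation}
This is possible because $U$ is uniformly continuous there and increasing in $r$. Pick $x_0$ with $z(x_0,t_1)\geq\ell-\delta$. Then $x_0\in\Omega$ and, since $E(t_1)=0$,
\begin{equation}\label{cone}
\ell-|x-x_0|\leq z(x,t_1)+\delta\qquad\mbox{for all }x\in\R^n .
\end{equation}
In $G=\Omega\cap B_{2\ell}(x_0)$ we compare $u$ with the subsolution
$$v(x,t)=U(\ell-|x-x_0|,t)-\eps .$$
At $t=t_1$ we have $v\leq u$ by (\ref{uc}) and (\ref{cone}). If $|x-x_0|=2\ell$, then $v=-m(t)-\eps\leq u$. Any other point of $\partial G$ belongs to $\partial\Omega$. There $z(x,t_1)=0$, so (\ref{uc}) and (\ref{cone}) give $v(x,t)\leq U(0,t)=0=u(x,t)$. Theorem \ref{comp} yields $u(x_0,t_2)\geq m(t_2)-\eps$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
If $A>A_*$, then $\norm{u(t)}<Am(t)$ on $J$. By Lemma \ref{l1} applied to $U_A$, the defect $E_A$ is continuous and nonincreasing on $J$, so it vanishes identically by (\ref{init}). As $A\downarrow A_*$ the phases $z_A$ converge pointwise to $z_{A_*}$, hence $E_{A_*}\equiv0$ on $J$. Let $\sigma\in J$ satisfy $\rho(\sigma)=A_*$. If $\sigma<T$, Lemma \ref{l2} applied to $U_{A_*}$ on $[\sigma,T]$ gives $\rho(T)=A_*$.
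\end{proof}

We now take $h=1$ and use the solution of the heat equation issued from a square wave,
\begin{equation}\label{W}
W(r,t)=\frac4\pi\sum_{j=0}^\infty e^{-(2j+1)^2t}\,\frac{\sin\big((2j+1)r\big)}{2j+1}.
\end{equation}
By Lemma \ref{waves} it is a wave on $(0,\infty)$, with $\ell=\pi/2$ and amplitude $\Theta$. The following theorem contains {\bf I}.

\begin{theorem}\label{t1}
Let $h=1$ and let $u$ be a solution of (\ref{E}). Then for every $\lambda>0$ and $0<t\leq T$,
\begin{equation}\label{sharp}
\frac{\norm{u(t)}}{\Theta(\lambda t)}\leq\max\left\{\norm{u(0)},\ \frac{\norm{u(T)}}{\Theta(\lambda T)}\right\}.
\end{equation}
Furthermore (\ref{logconv}) holds, and in no dimension can $4/\pi$ be replaced by a smaller constant valid for all $\Omega$.
\end{theorem}

\begin{proof}
{\it Step 1: Proof of (\ref{sharp}).} Take $U(r,t)=W(\sqrt\lambda\,r,\lambda t)$ and $J=(0,T]$. Then $\rho(t)=\norm{u(t)}/\Theta(\lambda t)$ tends to $\norm{u(0)}$ as $t\to0$. Let $A_*=\sup_J\rho$. If $A_*\leq\norm{u(0)}$ there is nothing to prove. Otherwise $A_*$ is positive and is attained in $J$. For $A>A_*$ we have $|u|/A\leq A_*/A<1$, because $\Theta\leq1$. Since $W(r,t)\to1$ as $t\to0$ for each $r\in(0,\pi/2]$, the phase $z_A(\cdot,t)$ tends to zero uniformly. Thus (\ref{init}) holds, and Proposition \ref{key} gives $A_*=\rho(T)$.\medskip

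\noindent{\it Step 2: Proof of (\ref{logconv}).} If $\norm{u(T)}=0$, we let $\lambda\to\infty$ in (\ref{sharp}) and find $\norm{u(t)}=0$ for all $t>0$. If $\norm{u(T)}=\norm{u(0)}$, the norm is constant. In the remaining case we choose $\lambda$ such that $\Theta(\lambda T)=\norm{u(T)}/\norm{u(0)}$. By (\ref{sharp}) and (\ref{Thetabound}),
$$\frac{\norm{u(t)}}{\norm{u(0)}}\leq\Theta(\lambda t)\leq\frac4\pi\,e^{-\lambda t}\leq\frac4\pi\,\Theta(\lambda T)^{t/T}.$$

\noindent{\it Step 3: Optimality.} In $\Omega=\{0<x_1<\pi\}$ the function $W(x_1,t+\delta)$, with $\delta>0$, is a solution whose norm is $\Theta(t+\delta)$. If (\ref{logconv}) holds with a constant $C$, letting $\delta\to0$ gives $\Theta(t)\leq C\,\Theta(T)^{t/T}$. As $T\to\infty$ we get $e^t\Theta(t)\leq C$, and the left-hand side tends to $4/\pi$ as $t\to\infty$.
\end{proof}

\begin{remark}
When $\Omega=\R^n$ we may subtract a constant from $u$. Hence a nonconstant solution of the Cauchy problem never becomes constant. By the next section this is also true for $h>1$.
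\end{remark}

\section{Non-extinction for the degenerate problem}

For any $h\geq1$ and $k>0$ we have at our disposal the separable waves (see Lemma \ref{waves})
\begin{equation}\label{sep}
U(r,t)=M(t)\,S(kr),\qquad |r|\leq\frac\omega k,\qquad M'=-\frac2{h+1}\,k^{h+1}M^h,\quad M>0 .
\end{equation}
The corresponding phases are $z_A=A^\gamma k^{-1}S^{-1}\big(u/(AM)\big)$. In view of (\ref{freq}),
\begin{equation}\label{kk}
\norm{u(t)}=AM(t)\ \mbox{ and }\ E_A(t)=0\quad\Longrightarrow\quad\kappa(t)\leq kA^{-\gamma}.
\end{equation}
When $h>1$ the equation for $M$ reads $(M^{1-h})'=2\gamma k^{h+1}$, so the amplitude may start from infinity. This leads to {\bf II}. We denote by $R=\sup_x\mathrm{dist}(x,\R^n\setminus\Omega)\in(0,\infty]$ the inradius of $\Omega$.

\begin{theorem}\label{t2}
Let $h>1$ and let $u\not\equiv0$ be a solution of (\ref{E}). Then $t^{1/(h-1)}\norm{u(t)}$ is positive and nondecreasing on $(0,T]$, and
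\begin{equation}\label{kbound}
\Big(\frac\omega R\Big)^{h+1}\leq\kappa(t)^{h+1}\leq\frac1{2\gamma\,t\,\norm{u(t)}^{h-1}} .
\end{equation}
Consequently, if $R<\infty$ and $u$ is defined for all $t\geq0$, then $t^{1/(h-1)}\norm{u(t)}$ has a finite positive limit as $t\to\infty$.
\end{theorem}

\begin{proof}
In (\ref{sep}) choose $2\gamma k^{h+1}=1$ and $M(t)=t^{-1/(h-1)}$, so that $\rho(t)=t^{1/(h-1)}\norm{u(t)}$. Fix $T'\in(0,T]$. We have $\norm{u(0)}>0$, because the norm is nonincreasing, and $\rho(t)\to0$ as $t\to0$. So $\rho$ attains a positive maximum $A_*$ on $(0,T']$. Moreover $u/M\to0$ uniformly as $t\to0$, which implies (\ref{init}).

Proposition \ref{key} on $(0,T']$ gives $\rho(T')=A_*\geq\rho(t)$ for $t\leq T'$. Together with (\ref{kk}), it also gives $\kappa(T')\leq k\rho(T')^{-\gamma}$, which is the second inequality in (\ref{kbound}). The first one holds because $|S^{-1}(u/\norm{u(t)})|$ vanishes outside $\Omega$ and has supremum $\omega$. Finally, (\ref{kbound}) bounds $\rho$ from above when $R<\infty$.
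\end{proof}

\begin{remark}
The restriction $h\geq1$ cannot be removed. If $0<h<1$ the amplitude in (\ref{sep}) reaches zero in finite time. For $n=1$ this is the usual extinction for the $p$-Laplace flow with $p=h+1<2$.
\end{remark}

\section{Monotonicity of the frequency}

In this section $h\geq1$, and $u\not\equiv0$ is a solution of (\ref{E}) for every $T>0$. By Theorems \ref{t1} and \ref{t2} we have $\norm{u(t)}>0$ for all $t$, so that $\kappa$ is well defined. The precise form of {\bf III} is as follows.

\begin{theorem}\label{t3}
The frequency $\kappa$ is finite and nonincreasing on $(0,\infty)$. For $0<s<t$,
\begin{equation}\label{low}
\begin{array}{ll}
\norm{u(t)}\geq e^{-\kappa(s)^2(t-s)}\norm{u(s)}&\mbox{if }h=1,\\[2mm]
\norm{u(t)}^{1-h}\leq\norm{u(s)}^{1-h}+2\gamma\,\kappa(s)^{h+1}(t-s)\quad&\mbox{if }h>1 .
\end{array}
\end{equation}
If $\kappa_\infty$ denotes the limit of $\kappa$ at infinity, then
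\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{\log\norm{u(t)}}t=-\kappa_\infty^2\quad\mbox{if }h=1,\qquad
\lim_{t\to\infty}\frac{\norm{u(t)}^{1-h}}t=2\gamma\,\kappa_\infty^{h+1}\quad\mbox{if }h>1 .
\end{equation}
\end{theorem}

We first restate Proposition \ref{key} for the waves (\ref{sep}).

\begin{lemma}\label{l3}
Let $0<s<t$ and let $M$ solve (\ref{sep}) in a neighbourhood of $[s,t]$. Assume that $\norm{u(s)}\leq M(s)$ and that $S^{-1}(u(\cdot,s)/M(s))$ is $k$-Lipschitz. If $\norm{u(\sigma)}\geq M(\sigma)$ for some $\sigma\in[s,t]$, then $\norm{u(t)}\geq M(t)$ and $\kappa(t)\leq k$.
\end{lemma}

\begin{proof}
The maximum $A_*$ of $\rho$ on $[s,t]$ is at least $1$, and $z_1(\cdot,s)$ is $1$-Lipschitz. For $A>1$ we have $z_A(\cdot,s)=f(z_1(\cdot,s))$, where $f(r)=A^\gamma k^{-1}S^{-1}(S(kr)/A)$. Since $S'=(1-S^2)^{1/(h+1)}$ and $1-\gamma=2/(h+1)$,
$$0\leq f'(r)=\left(\frac{1-S(kr)^2}{A^2-S(kr)^2}\right)^{\frac1{h+1}}\leq1 .$$
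Thus $E_A(s)=0$, and (\ref{init}) follows from Lemma \ref{l1}. Proposition \ref{key} with $J=[s,t]$ gives $\norm{u(t)}=A_*M(t)\geq M(t)$, and by (\ref{kk}) we get $\kappa(t)\leq kA_*^{-\gamma}\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
{\it Step 1: The frequency is finite.} For $h>1$ this is (\ref{kbound}). Let $h=1$ and $0<s<t$. Consider the phase with respect to $W$, with $A>\sup_{0<\tau\leq s}\norm{u(\tau)}/\Theta(\tau)$. As in the proof of Theorem \ref{t1}, the defect tends to zero as $\tau\to0$, so $E_A(s)=0$ by Lemma \ref{l1}. Hence $u(\cdot,s)=AW(z_A(\cdot,s),s)$ is $L$-Lipschitz for some $L>0$.

Given $k>0$, put $M(s)=(\norm{u(s)}^2+L^2/k^2)^{1/2}$. Then $\arcsin(u(\cdot,s)/M(s))$ is $k$-Lipschitz, and Lemma \ref{l3} shows that
\begin{equation}\label{dich}
\kappa(t)>k\quad\Longrightarrow\quad\norm{u(t)}<\big(\norm{u(s)}^2+L^2/k^2\big)^{1/2}e^{-k^2(t-s)} .
\end{equation}
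The last inequality is false for large $k$, so $\kappa(t)<\infty$.\medskip

\noindent{\it Step 2: Monotonicity.} Let $k>\kappa(s)$ and apply Lemma \ref{l3} with $M(s)=\norm{u(s)}$ and $\sigma=s$. We obtain $\kappa(t)\leq k$ and $\norm{u(t)}\geq M(t)$. Letting $k\downarrow\kappa(s)$ gives $\kappa(t)\leq\kappa(s)$ and (\ref{low}).\medskip

\noindent{\it Step 3: The decay rate.} Letting $t\to\infty$ and then $s\to\infty$ in (\ref{low}), we find
$$\liminf_{t\to\infty}\frac{\log\norm{u(t)}}t\geq-\kappa_\infty^2\quad\mbox{if }h=1,\qquad
\limsup_{t\to\infty}\frac{\norm{u(t)}^{1-h}}t\leq2\gamma\kappa_\infty^{h+1}\quad\mbox{if }h>1 .$$
For $h>1$ the opposite inequality follows from (\ref{kbound}). For $h=1$ it follows from (\ref{dich}), with $s$ fixed and any $0<k<\kappa_\infty$, or from the boundedness of $u$ if $\kappa_\infty=0$.
\end{proof}

\begin{remark}
If $t\geq s>0$ and $|u(\cdot,t)|$ attains its maximum at $x_0$, then $u(\cdot,t)$ has no zero in the open ball of centre $x_0$ and radius $\omega/\kappa(s)$. The dominant nodal domain therefore never becomes thin.
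\end{remark}

\section{Extinction for the inhomogeneous problem}

Let $n\geq2$, and let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane. The function $\vartheta$ is a smooth stationary solution in $\{x_1>0\}$. The next theorem is {\bf IV}.

\begin{theorem}\label{t4}
Let $h\geq1$ and let $\Omega$ be a bounded open set with $\overline\Omega\subset\{x_1>0\}$. Let $u\in C(\overline\Omega\times[0,\infty))$ be a viscosity solution of $u_t=F(Du,D^2u)$ in $\Omega\times(0,\infty)$, with $u=\vartheta$ on $\partial\Omega\times[0,\infty)$. Then $u(\cdot,t)=\vartheta$ for all large $t$.
\end{theorem}

\begin{proof}
We have $0<r_1\leq r\leq r_2$ on $\overline\Omega$. If $w=\vartheta+f(r,t)$, then $|Dw|^2=r^{-2}+f_r^2$ and
$$\langle D^2w\,Dw,Dw\rangle=\tfrac12\langle Dw,D|Dw|^2\rangle=f_r\,(f_rf_{rr}-r^{-3}).$$
Let $\eps^2=1/(2r_2^3)$ and $\phi(s)=\eps(s_+-\arctan s_+)$. This function is $C^2$, nondecreasing and unbounded. It vanishes for $s\leq0$, and $0\leq\phi',\phi''\leq\eps$. Set
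$$c=\eps^2\min\big\{\xi^{h-3}:\ r_2^{-1}\leq\xi\leq(r_1^{-2}+\eps^2)^{1/2}\big\},\qquad
w^\pm=\vartheta\pm\phi(r+K-ct),$$
where $K>0$ satisfies $\phi(K)\geq\max_{\overline\Omega}|u(\cdot,0)-\vartheta|$. The gradients of $w^\pm$ do not vanish, and $\phi'\phi''-r^{-3}\leq-\eps^2$. Hence
$$\pm F(Dw^\pm,D^2w^\pm)=|Dw^\pm|^{h-3}\,\phi'\,(\phi'\phi''-r^{-3})\leq-c\,\phi'=\pm w^\pm_t .$$
So $w^+$ is a supersolution and $w^-$ is a subsolution, and they enclose $u$ on the parabolic boundary. Theorem \ref{comp} gives $w^-\leq u\leq w^+$. Both barriers are equal to $\vartheta$ once $ct\geq K+r_2$.
\end{proof}

\begin{remark}
Two questions are not answered here.\smallskip

\noindent(i) {\it Can two different nonzero solutions with zero lateral data coincide after a finite time?}\smallskip

\noindent(ii) {\it Does non-extinction hold for the normalized $p$-Laplace flow with $2<p<\infty$?} The proof of Lemma \ref{l2} breaks down for that flow when $n\geq2$, because the radial version of a wave is no longer a subsolution.
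\end{remark}

\section{Appendix}

We verify the elementary facts used above.

\begin{lemma}\label{waves}
The functions (\ref{sep}) are waves for every $h\geq1$. For $h=1$, the function $W$ is a wave on $(0,\infty)$ with $\ell=\pi/2$, and $W(r,t)\to1$ as $t\to0$ for $0<r<\pi$. Its amplitude $\Theta$ is continuous on $[0,\infty)$ and satisfies
\begin{equation}\label{Thetabound}
e^{-\tau}\leq\Theta(\tau)\leq\min\Big\{1,\ \frac4\pi\,e^{-\tau}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
The function $S$ is odd and $C^1$ on $[-\omega,\omega]$, with $S'(\pm\omega)=0$. In the interior it is smooth and $S'>0$. Differentiating $(S')^{h+1}=1-S^2$ gives $(S')^{h-1}S''=-\frac2{h+1}S$, so (\ref{sep}) satisfies (i).

The function $W$ is the bounded solution of the heat equation on $\R$ with initial value $\mathrm{sign}(\sin r)$. This gives its limit as $t\to0$, the continuity of $\Theta$ and the bound $\Theta\leq1$. Its derivative $W_r$ is twice the Dirichlet heat kernel of $(-\pi/2,\pi/2)$ with pole at $0$, so (i) holds. The maximum principle in $(0,\pi)$ gives $W\geq e^{-t}\sin r$ there, which is the lower bound in (\ref{Thetabound}). The bound by $\frac4\pi e^{-\tau}$ holds because the series (\ref{Theta}) is alternating with decreasing terms.

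It remains to check (ii) for $V(x,t)=U(\ell-|x|,t)$. For $0<|x|<2\ell$ we have $F(DV,D^2V)=U_r^{h-1}U_{rr}=V_t$. Let a test function $\varphi$ touch $V$ from above at $(0,t)$. Since $U_r(\ell,t)=0$, we have $D\varphi=0$ and $\varphi_t=m'(t)$ at that point. If $h>1$, then $m'(t)<0=F^*(0,D^2\varphi)$. If $h=1$, both waves are smooth solutions of the heat equation on $\R$, even about $r=\ell$. Then $D^2\varphi\geq U_{rr}(\ell,t)\,\mathrm{Id}=m'(t)\,\mathrm{Id}$, and again $\varphi_t\leq F^*(0,D^2\varphi)$.
\end{proof}

\begin{lemma}
For every solution of (\ref{E}), the function $\norm{u(t)}$ is nonincreasing.
\end{lemma}

\begin{proof}
After a translation in time and a change of sign, it suffices to show that $u\leq\norm{u(0)}$. Suppose not, and let $g(x)=\sqrt{1+|x|^2}$. For small $\eps,\delta>0$ the function $u-\delta g(x)-\eps/(T-t)$ has a maximum larger than $\norm{u(0)}$, necessarily at a point of $\Omega\times(0,T)$. At that point $\eps/T^2\leq F^*(\delta Dg,\delta D^2g)\leq\delta^h$, which is impossible when $\eps$ is fixed and $\delta$ is small.
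\end{proof}

\end{document}
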